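\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Om{\Omega}
\def\di{\partial}
\def\dib{\bar\partial}
\def\eps{\varepsilon}
\def\cZ{\mathcal Z}
\def\cG{\mathcal G}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Complex wedges in $q$-convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a minimal CR manifold which is complex tangential to a $q$-convex boundary $b\Om\subset\C^n$ of class $C^2$. We prove that $b\Om$ contains a wedge complexification of $M$ if the CR dimension of $M$ exceeds $q$, or if it equals $q$ and the trace of the Levi form of $M$ is not identically zero. For every other $M$ we construct a $q$-convex boundary whose contact with the complexification has order exactly two. Thus the infinite order tangency stated by Pinton and Zampieri \cite{PZ12} needs an additional hypothesis. Under the exact one, tangency improves to inclusion and finite bracket type is not needed. The proof attaches holomorphic martingales to $M$ in place of analytic discs.

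\noindent
32F10, 32V25, 32V40, 32T25, 60H30
\end{abstract}
\maketitle

\section{Wedges in the boundary and the trace of the Levi form}\label{s1}

Let $\Om=\{r<0\}\subset\C^n$ have a $C^2$ boundary near a point $z_o$, and fix a smooth Hermitian metric $g$ there. For $1\le q\le n-1$, we call $b\Om$ \emph{$q$-convex} if $\tr_\Pi\di\dib r\ge0$ for every complex $q$-plane $\Pi\subset T^{1,0}b\Om$ (cf.\ \cite{H91}). Let $M$ be a $C^\infty$ CR submanifold through $z_o$, of CR dimension $m$ and CR codimension $p\ge1$. It is \emph{complex tangential} if $M\subset b\Om$ and $TM\subset T^\C b\Om$; this forces $m+p\le n-1$. It is \emph{minimal} at $z_o$ if no submanifold $S\subset M$ of smaller dimension through $z_o$ satisfies $T^\C M|_S\subset TS$.

In suitable affine coordinates, $z_o=0$ and $M$ is the graph $z''=\phi(z')$ of a CR map over a generic submanifold $M'\subset\C^N$, $N=m+p$. We take smooth real coordinates $(x,y)\in\R^{2m+p}\times\R^p$ centered at $0\in\C^N$ in which $M'=\{y=0\}$. A \emph{wedge} is a set
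$$
W=\{|x|<\eps,\ |y|<\eps,\ y\in\Gamma\},
$$
where $\Gamma$ is a nonempty open convex cone. A \emph{wedge complexification} of $M$ at $z_o$ is the graph $\mathcal W$ of a holomorphic extension of $\phi$ to a wedge, smooth up to the edge. By Tumanov \cite{T88}, one exists when $M$ is minimal at $z_o$. The Taylor series of the extension along the edge is determined by $\phi$, so the order of contact of $\mathcal W$ with $b\Om$ does not depend on the choice of $\mathcal W$.

For pseudoconvex boundaries, that is for $q=1$, the relation between complex tangential manifolds and complex manifolds in $b\Om$ goes back to Diederich--Forn\ae ss \cite{DF78} and Bedford--Forn\ae ss \cite{BF81}. As is explained in \cite{PZ12}, Tumanov's discs and the Hopf lemma give $\mathcal W\subset b\Om$ in this case. For general $q$, Theorem~1.1 of \cite{PZ12} states that $\mathcal W$ is tangent of infinite order to a smooth $q$-convex boundary if $M$ is complex tangential and of finite bracket type, with $m=q$.

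We show that the answer depends on the trace of the Levi form of $M$ itself,
$$
H_M=\frac1{2i}\sum_{j=1}^m[L_j,\bar L_j]\quad\text{mod }T^\C M,
$$
where $L_1,\dots,L_m$ is a $g$-orthonormal frame of $T^{1,0}M$. The identity $H_M\equiv0$ is the trace condition in the essential pseudoconcavity of Hill and Nacinovich \cite{HN00}. Our hypothesis is
\begin{equation}\label{star}
\begin{gathered}
\text{either $m>q$, or $m=q$ and $H_M$ does not vanish}\\
\text{identically in any neighborhood of $z_o$.}
\end{gathered}
\end{equation}

\begin{Thm}\label{t1}
Let $b\Om$ be $q$-convex and of class $C^2$. Let $M\subset b\Om$ be complex tangential and minimal at $z_o$, and assume \eqref{star}. Then $b\Om$ contains a wedge complexification of $M$ at $z_o$. In particular, if $b\Om$ is $C^\infty$, every wedge complexification is tangent to $b\Om$ of infinite order along $M$ near $z_o$.
\end{Thm}

The proof occupies Sections~\ref{s2} and \ref{s3}. For $q=1$, condition \eqref{star} follows from minimality. For $q\geq2$ it cannot be weakened for any single germ $M$.

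\begin{Thm}\label{t2}
Let $M$ be a germ at $z_o$ of a smooth CR submanifold, with $p\ge1$ and $m+p\le n-1$, for which \eqref{star} fails. Then $M$ is complex tangential to a germ of a smooth $q$-convex boundary $b\Om$ such that $r\asymp\dist(\cdot,M)^2$ near $z_o$ on every wedge complexification. Moreover, $\tr_\Pi\di\dib r>0$ for all $q$-planes $\Pi$ at points outside $M$. If $M$ is real analytic, so is $b\Om$.
\end{Thm}

\begin{proof}
Let $\tilde\phi$ be a smooth extension of $\phi$ with $\dib\tilde\phi=O(|y|^\infty)$. If $M$ is real analytic, take $y$ real analytic and $\tilde\phi$ holomorphic. Put
\begin{equation}\label{ex}
w=z''-\tilde\phi(z'),\quad \rho^2=|y|^2+|w|^2,\quad r=\Re w_1+(1+A|z|^2)\rho^2.
\end{equation}
Along $M$ we have $r=0$ and $\di r=\frac12dw_1$, so $M$ is complex tangential.

Let $\Pi$ be any $q$-plane at a point near $0$, and let $\theta$ be the Hilbert--Schmidt norm of $(\di y,\di w)|_\Pi$. The kernel of $(\di y,\di w)$ is a smooth bundle of rank $m$ which extends $T^{1,0}M$. If $m<q$, then $\theta$ is bounded away from zero. If $m=q$, then $\Pi$ is within $O(\theta)$ of this kernel, on which the trace of $\di\dib y$ is $O(\rho)$ because $H_M\equiv0$. In both cases $|\tr_\Pi\di\dib y|\le C(\theta+\rho)$. It follows that
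$$
\tr_\Pi\di\dib\rho^2\ge\theta^2-C\rho(\theta+\rho),\qquad \big|\di\rho^2|_\Pi\big|\le C\rho(\theta+\rho).
$$
For $A\ge1$ and $A|z|\le1$ we get, with $c,C>0$ independent of $A$,
$$
\tr_\Pi\di\dib r\ge\theta^2-C\rho(\theta+\rho)+cA\rho^2.
$$
This is at least $\rho^2$ when $A$ is large. Finally, $w=O(|y|^\infty)$ on a wedge complexification, and so $r\asymp|y|^2$ there.
\end{proof}

Without minimality, we obtain the following form of the Diederich--Forn\ae ss theorem.

\begin{Cor}
Let $b\Om$ be $q$-convex, of class $C^2$, and contain no complex manifold of dimension $q$. Then every smooth complex tangential CR submanifold $M$ has either $m<q$, or $m=q$ and $H_M\equiv0$.
\end{Cor}

\begin{proof}
Suppose that $m>q$, or that $m=q$ and $H_M(z_o)\ne0$. The local CR orbit of $z_o$ in $M$ is minimal at $z_o$ and has the same complex tangent spaces as $M$. Either it is a complex $m$-manifold or Theorem~\ref{t1} applies to it. In both cases $b\Om$ contains a complex manifold of dimension at least $q$.
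\end{proof}

\begin{Exa}
Let $2\le q\le n-2$ and let $g$ be Euclidean. Let $S\subset\R^3$ be the helicoid $x_2\cos x_3=x_1\sin x_3$, and put
$$
M=(S+i\R^3)\times\C^{q-2}\times\{0\}\subset\C^n.
$$
Here $m=q$ and $p=1$. The Levi form of the tube over $S$ is a multiple of the second fundamental form of $S$, which has zero trace and vanishes nowhere. So $M$ has finite bracket type and $H_M\equiv0$. The real analytic $q$-convex boundary \eqref{ex} has contact of order two with the complexification $\C^{q+1}\times\{0\}$. Hence Theorem~1.1 of \cite{PZ12} is not correct as stated. The gap is in the case of vanishing trace: the unit vector $L_t$ which is used there to tilt the $q$-plane changes the trace by $O(t^2)$, and not by a nonzero multiple of $t$.

The subelliptic estimate of \cite[Theorem~1.4]{PZ12} also fails for this domain. A complex $q$-manifold in $b\Om$ would lie in $M$, by the strict inequality in Theorem~\ref{t2}. There is none, since the Levi form of $M$ does not vanish. Now take an orthonormal frame $\omega_1,\dots,\omega_n$ with $\omega_n$ proportional to $\di r$, whose first $q$ dual vectors span $T^{1,0}M$ along $M$. For a cut-off $\chi$ at $0$, put
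$$
u_t=\chi\, e^{tw_1}\,\bar\omega_1\wedge\dots\wedge\bar\omega_q\in D_{\dib^*}.
$$
The function $\sum_{j\le q}r_{jj}$ is nonnegative on $b\Om$ and zero on $M$, so it is $O(\rho^2)$ on $b\Om$. The Morrey--Kohn identity \cite{FK72} gives
$$
\|\dib u_t\|^2+\|\dib^*u_t\|^2\lesssim\int_{\Om\cap\operatorname{supp}\chi}|e^{tw_1}|^2+\int_{b\Om\cap\operatorname{supp}\chi}\rho^2|e^{tw_1}|^2 .
$$
Let $k$ be the codimension of $M$ in $b\Om$. Since $\Re w_1=r-(1+A|z|^2)\rho^2$, both integrals and $\|u_t\|^2$ are comparable to $t^{-1-k/2}$ as $t\to\infty$. Thus the forms $u_t/\|u_t\|$ have bounded energy and concentrate on $M$. This excludes a subelliptic estimate, and even a compactness estimate, in degree $q$.
\end{Exa}

\begin{Exa}
The inclusion in Theorem~\ref{t1} need not hold for every wedge. In Euclidean $\C^4$, with $q=2$, put
$$
\rho=\Im z_3+2|z_1|^2-|z_2|^2,\qquad r=\Re z_4+|z_4|^2+F(\rho),
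$$
where $F(t)=e^{-1/t}$ for $t>0$ and $F(t)=0$ otherwise. Let $\theta$ be the Hilbert--Schmidt norm of $(\di\rho,dz_4)$ on a $2$-plane $\Pi$. Near $0$ we have $\tr_\Pi\di\dib\rho\ge\frac12-C\theta\ge-C'\theta^2$ and $C'F'\le\min(1,F'')$. Hence $\tr_\Pi\di\dib r\ge0$. The manifold $M=\{z_4=\rho=0\}$ satisfies the hypotheses of Theorem~\ref{t1}. Its Levi form is indefinite, so attached discs fill both sides of $M$ in $\{z_4=0\}$. Only the side $\rho<0$ lies in $b\Om$.
\end{Exa}

For $q\ge2$, discs attached to $M$ can therefore leave $\bar\Om$. We replace them by martingales which diffuse along complex $q$-planes, and solve a stochastic version of Bishop's equation. Holomorphic martingales as substitutes for holomorphic functions on the disc appear in Varopoulos \cite{V80}. Martingales steered into a target set were used for geometric flows by Soner and Touzi \cite{ST03}. The contraction argument in BMO follows Tevzadze \cite{Te08} and Delbaen--Tang \cite{DT10}. The transport of directions of extension along CR curves is an idea of Tr\'epreau \cite{Tr90} and Tumanov \cite{T94}.

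\section{Proof of Theorem~\ref{t1}}\label{s2}

Let $\sigma$ be a matrix whose columns $\sigma_j$ are $(1,0)$ vectors at one point. For a Hermitian form $h$ we write $h[\sigma]=\sum_jh(\sigma_j,\bar\sigma_j)$. We call $\sigma$ \emph{balanced} if the largest eigenvalue of the Gram matrix $\sigma^*g\sigma$ is at most $\frac1q\tr\sigma^*g\sigma$. In this case $h\mapsto h[\sigma]$ is a nonnegative combination of traces over $q$-planes in the span of the columns. To see this, diagonalize the Gram matrix and recall that the vertices of the polytope $\{0\le\mu_j\le1,\ \sum\mu_j=q\}$ have entries $0$ and $1$.

We first reduce to $m=q$. Suppose that $m>q$. If $g_1$ is a metric close to $g$, every $g_1$-orthonormal $m$-frame is balanced for $g$, and so $b\Om$ is $m$-convex for $g_1$. We can choose finitely many such metrics whose traces span all linear functionals on the Hermitian forms of $T^{1,0}_zM$, for $z$ near $z_o$. By minimality and the Frobenius theorem, the Levi form of $M$ is nonzero at points arbitrarily close to $z_o$. Hence $H_M$ has the same property for one of these metrics. We replace $(q,g)$ by $(m,g_1)$, and assume $m=q$ from now on.

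Write $b\Om$ as a graph, so that $\di r$ and $\di\dib r$ are constant along lines transversal to $b\Om$. The metric varies by $O(|r|)$ between a point and its projection on $b\Om$. An orthonormal $q$-frame $\sigma$ is thus within $O(|r|+|\di r\,\sigma|)$ of an orthonormal frame in $T^{1,0}b\Om$ at the projected point. By $q$-convexity and the Cauchy--Schwarz inequality,
\begin{equation}\label{ineq}
\di\dib r[\sigma]\ge-C\big(|r||\sigma|^2+|\sigma||\di r\,\sigma|\big)\quad\text{for all balanced $\sigma$.}
\end{equation}
The function $\Theta=e^{A|z|^2}\max(r,0)^3$ is of class $C^2$. Where $r>0$ and $A|z|\le1$, \eqref{ineq} gives
$$
e^{-A|z|^2}\di\dib\Theta[\sigma]\ge6r|\di r\,\sigma|^2-C'r^2|\sigma||\di r\,\sigma|+(A-C')r^3|\sigma|^2 .
$$
Taking $A$ large, we have in a ball around $0$
\begin{equation}\label{Theta}
\di\dib\Theta[\sigma]\ge0\quad\text{for all balanced $\sigma$.}
\end{equation}

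Next we transfer the problem to $\C^N$, whose variable we also denote by $z$.

\begin{Lem}\label{hull}
There are an arbitrarily small compact neighborhood $K$ of $0$ in $M'$ and entire maps $\phi_k$ which converge, with all derivatives, uniformly on the polynomial hull $\hat K$, and which tend to $\phi$ on $K$. The limits $\phi$ of $\phi_k$ and $\phi'$ of the Jacobians $\phi_k'$ are Lipschitz on $\hat K$.
\end{Lem}

\begin{proof}
We may suppose that $\R^N\subset T_0M'$. Foliate $M'$ near $0$ by graphs $M_s$ of small slope over $\R^N$. For a smooth CR function $\psi$ on a fixed neighborhood of $0$ and a suitable cut-off $\chi$, put
$$
\mathcal E_k\psi(z)=(k/\pi)^{N/2}\int_{M_0}e^{-k\sum(z_j-\zeta_j)^2}\chi(\zeta)\psi(\zeta)\,d\zeta .
$$
By the Baouendi--Treves theorem (\cite{BT81}, \cite[Chapter~II]{BCH08}), $\mathcal E_k\psi\to\psi$ in $C^\infty(K)$ for a neighborhood $K$ independent of $\psi$. Since $M'$ is generic, there are complex vector fields $D_j$ tangent to $M'$ with $D_jz_l=\delta_{jl}$. They preserve CR functions and act on holomorphic functions as $\di/\di z_j$. So all derivatives of $\phi_k=\mathcal E_k\phi$ converge uniformly on $K$, and hence on $\hat K$.

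Let $z\in K\cap M_s$ and $|a|\le k^{-1/2}$. As in the proof of the approximation theorem, Stokes' formula allows us to replace $M_0$ by $M_s$ in $\mathcal E_k\psi(z+a)$, and gives $\mathcal E_k1(z+a)=1$, both up to $O(e^{-ck})$. On $M_s$ the exponential is bounded by $Ce^{-ck|z-\zeta|^2}$. Therefore
$$
|\mathcal E_k\psi(z+a)-\psi(z)|\le Ck^{-1/2}.
$$
By the maximum principle this persists for $z\in\hat K$, with $\psi$ extended as a uniform limit. Given $z,z+a\in\hat K$, choose $k$ with $k^{-1/2}$ comparable to $|a|$ and apply the inequality to the pairs $(z,a)$ and $(z+a,0)$. We get $|\psi(z+a)-\psi(z)|\le C|a|$. It remains to take for $\psi$ the components of $\phi$ and $D_j\phi$.
\end{proof}

The graph of $\phi$ over $\hat K$ lies in the convex hull of its graph over $K$. We take $K$ so small that \eqref{ineq} and \eqref{Theta} hold there. Put
$$
u(z)=r(z,\phi(z)),\qquad \cZ=\{z\in\hat K:u(z)\le0\}.
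$$
On $\hat K$ we pull back $g(z,\phi(z))$ by the linear map $(\mathrm{Id},\phi'(z))$. By Lemma~\ref{hull}, the result extends to a Lipschitz Hermitian metric near $0\in\C^N$, still denoted by $g$. It is smooth on $M'$, and the trace $H_{M'}$ corresponds to $H_M$.

Let $B=(B^0,\dots,B^q)$ be a Brownian motion in $\C^{q+1}$, normalized by $dB^jd\bar B^k=\delta_{jk}dt$, and let $(\mathcal F_t)$ be its completed filtration. A \emph{balanced martingale} is a bounded process
$$
Z_t=Z_0+\int_0^t\sigma\,dB,\qquad0\le t\le1,
$$
with values in the domain of $g$, such that $\sigma_t$ is balanced at $Z_t$. It\^o's formula for a real $C^2$ function reads
$$
d\psi(Z)=2\Re(\di\psi\,\sigma\,dB)+\di\dib\psi[\sigma]\,dt.
$$
We claim that, for every balanced martingale,
\begin{equation}\label{stable}
Z_1\in\cZ\text{ almost surely}\quad\Longrightarrow\quad Z_0\in\cZ.
\end{equation}
Holomorphic polynomials in $Z_t$ are martingales, so $Z_t\in\hat K$ for all $t$. Passing to the limit in It\^o's formula for $\phi_k$ gives $d\phi(Z)=\phi'(Z)\sigma\,dB$. Thus $(Z,\phi(Z))$ is a balanced martingale in $\C^n$. By \eqref{Theta}, $\Theta(Z,\phi(Z))$ is a nonnegative bounded submartingale. It vanishes at time $1$, and hence at time $0$. This proves \eqref{stable}.

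The core of the proof is the following analogue of Tumanov's theorem.

\begin{Pro}\label{wedge}
Let $M'\subset\C^N$ be smooth, generic, of CR dimension $q$, and minimal at $0$. Let $g$ be a Lipschitz Hermitian metric near $0$, smooth on $M'$, for which $H_{M'}$ does not vanish identically in any neighborhood of $0$. If a closed set $\cZ$ contains a neighborhood of $0$ in $M'$ and satisfies \eqref{stable}, then it contains a wedge.
\end{Pro}

Granting this, we have a wedge $W\subset\hat K$ on which $u\le0$. By Lemma~\ref{hull}, $\phi$ is holomorphic on $W$ and smooth up to the edge. Let $\Pi\subset\C^N$ be a complex linear subspace of dimension at least $q$. Orthonormal bases of $\Pi$ are balanced, so \eqref{ineq} gives
\begin{equation}\label{ell}
\tr_\Pi\di\dib u\ge-C\big(|u|+|\nabla(u|_\Pi)|\big)\quad\text{on }\Pi\cap W.
\end{equation}
For $\Pi=\C^N$, the strong maximum principle shows that either $u\equiv0$ or $u<0$ on $W$.

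Suppose that $u<0$. Take $v$ in the cone $\Gamma$ of $W$, choose $w\in\C^N$ with $\di y(0)w=v/2$, and let $\Pi=T_0^\C M'\oplus\C w$. If $\zeta$ is the coordinate along $w$, then $y=v\Re\zeta+O(|z|^2)$ on $\Pi$. So $\Pi\cap W$ contains a ball $\{\Re\zeta>C|z|^2\}$. The Hopf lemma, applied to \eqref{ell} on this ball, gives $u(tw)\le-ct$ for small $t>0$. On the other hand, $(w,\phi'(0)w)$ belongs to $T_0M+iT_0M$, which lies in $T_0b\Om$ because $M$ is complex tangential. Thus $\frac d{dt}u(tw)\to0$ as $t\to0$, a contradiction.

Hence $u\equiv0$, and the graph of $\phi$ over $W$ lies in $b\Om$. The last assertion of Theorem~\ref{t1} follows, since all wedge complexifications have the same Taylor series along the edge.\qed

\section{Proof of Proposition~\ref{wedge}}\label{s3}

We identify $M'$ with its coordinate space $\R^d$, $d=2q+p$, and fix a small open ball $U\subset\R^d$ centered at $0$ with $\bar U\subset\cZ$. Put $\chi(x)=\dist(x,\R^d\setminus U)$. We will construct Lipschitz graphs over $\bar U$ which lie in $\cZ$, and show that their directions span $\R^p$ at $0$.

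Let $e=(e_1,\dots,e_q)$ be an orthonormal frame of $\ker\di y$. Let $\nu$ be the $N\times p$ matrix whose columns are orthogonal to $e$ and which satisfies $\di y\,\nu=I$. Both are Lipschitz, and smooth on $M'$. Put $G=\nu^*g\nu$ and $H=\di\dib y[e]$. On $M'$, the function $H$ vanishes exactly where $H_{M'}$ does.

Let $\kappa$ be either $0$ or $bb^*$ for a unit vector $b\in\C^q$. Given $c\ge0$ and a $p\times(q+1)$ complex matrix $\alpha=(\alpha_0,\alpha')$, where $\alpha'=(\alpha_1,\dots,\alpha_q)$, we set $\gamma=(c,\alpha)$ and
\begin{gather*}
a=\tr\alpha^*G\alpha,\qquad\mu=\alpha_0^*G\alpha_0,\qquad\lambda=c^2+4a,\\
\beta'=(\lambda I-\mu\kappa-\alpha'^*G\alpha')^{1/2},\qquad\beta_0=-\beta'^{-1}\alpha'^*G\alpha_0,\\
\sigma=\nu\alpha+e\beta,\qquad\beta=(\beta_0,\beta'),
\end{gather*}
with $\sigma=0$ for $\gamma=0$. Note that $\beta'^2\ge(c^2+3a)I$. The Gram matrix $\alpha^*G\alpha+\beta^*\beta$ of $\sigma$ is block diagonal, with blocks $\mu+|\beta_0|^2\le\frac43a$ and $\lambda I-\mu\kappa$. Its eigenvalues are at most $\lambda$ and its trace is at least $q\lambda$. So $\sigma$ is balanced. Moreover $\di y\,\sigma=\alpha$. Put
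$$
S=\di x\,\sigma,\qquad P=\di\dib x[\sigma],\qquad Q=\di\dib y[\sigma].
$$
These functions are Lipschitz in $z$, smooth in $\gamma\ne0$, and homogeneous in $\gamma$ of degrees $1,2,2$. We extend them to all $z=(x,y)\in\R^d\times\R^p$ by a Lipschitz retraction onto a compact neighborhood of $\bar U$.

Since $\beta=(0,cI)+O(|\alpha|^2/|\gamma|)$, we have
\begin{equation}\label{expand}
\begin{gathered}
\sigma=c\,(0,e)+O(|\alpha|),\\
Q=c^2H+2c\Re\sum_{j=1}^q\di\dib y(\nu\alpha_j,\bar e_j)+Q_2,
\end{gathered}
\end{equation}
where $Q_2=O(|\alpha|^2)$ and, by homogeneity, $\nabla_\alpha Q_2=O(|\alpha|)$. If $\kappa=bb^*$ replaces $\kappa=0$, then $S$ changes by $O(|\alpha|^2/|\gamma|)$, and $P,Q$ change by $O(|\alpha|^2)$. More precisely, $\beta\beta^*=\beta'^2+\beta_0\beta_0^*$ gives
\begin{equation}\label{kappa}
Q|_{\kappa=0}-Q|_{\kappa=bb^*}=\mu\,\di\dib y(eb,\overline{eb})+O(|\alpha|^3/|\gamma|).
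\end{equation}

For adapted processes we use the norms
\begin{gather*}
\|V\|_*^2=\E\sup_t|V_t|^2,\qquad\|\eta\|^2=\E\int_0^1|\eta|^2dt,\\
\|\eta\|_{\rm BMO}^2=\sup_t\Big\|\E\Big(\int_t^1|\eta|^2ds\,\Big|\,\mathcal F_t\Big)\Big\|_\infty,
\end{gather*}
and $\|\cdot\|_2$ is the $L^2$ norm of a random variable. For continuous $V$ one has (cf.\ \cite{DT10})
\begin{equation}\label{bmo}
\|\Lambda V\|\le\|\Lambda\|_{\rm BMO}\|V\|_*,\qquad\Big\|\int_0^1|\Lambda||\eta|\,dt\Big\|_2\le2\|\Lambda\|_{\rm BMO}\|\eta\|.
\end{equation}
The first inequality follows by integrating by parts against $\sup_{s\le t}|V_s|^2$. For the second, pair with $F\in L^2$, replace $F$ by $\E(F|\mathcal F_t)$ under the integral, and use the first together with Doob's inequality.

Our data consist of $\kappa$, a point $x\in\R^d$, a number $\tau\ge0$, and a random map $f:\R^d\to\R^p$. We require that $f$ be $\mathcal F_1$-measurable and take finitely many values, each of which is $\ell$-Lipschitz and zero outside $U$. Write
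$$
\eps=\ell+\tau,\qquad\ell'=\ell+\tau^2.
$$
The substitute for Bishop's equation is the following system for adapted processes $Z=(X,Y)$ and $\alpha$:
\begin{equation}\label{bishop}
\begin{aligned}
dX&=2\Re(S\,dB)+P\,dt,& X_0&=x,\\
dY&=2\Re(\alpha\,dB)+Q\,dt,& Y_1&=f(X_1).
\end{aligned}
\end{equation}
The coefficients are evaluated at $Z$, $\alpha$ and $c=\tau\chi(X)$.

To compare solutions for two sets of data, we mark the second by a tilde and let $\ell,\tau$ denote common bounds. We write $\delta$ for the first quantity minus the second. We denote by $\Delta S,\Delta P,\Delta Q$ the differences of the coefficients for the two choices of $(\tau,\kappa)$, both evaluated on the first solution. Put
\begin{gather*}
\Lambda=\tau+|\alpha|+|\tilde\alpha|,\qquad\eta=|\delta\alpha|+\Lambda|\delta Z|,\\
D_1=\|\Delta S\|+\Big\|\int_0^1|\Delta P|\Big\|_2,\qquad D_2=\|(f-\tilde f)(X_1)\|_2+\Big\|\int_0^1|\Delta Q|\Big\|_2 .
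\end{gather*}
By homogeneity,
\begin{equation}\label{lip}
|\delta S-\Delta S|\le C\eta,\qquad|\delta P-\Delta P|+|\delta Q-\Delta Q|\le C\Lambda\eta .
\end{equation}

\begin{Lem}\label{solve}
For small $\eps$, \eqref{bishop} has a unique solution with $\|Z\|_*<\infty$ and $\|\alpha\|_{\rm BMO}\le C\ell'$. It satisfies $|Y|\le C\ell'$ and $\|X-x\|_*\le C\eps$. From the first time at which $X\notin U$, $X$ is constant and $Y=0$. For two sets of data,
\begin{equation}\label{diff}
\begin{aligned}
\|\delta X-\delta x\|_*+\|\eta\|&\le C(D_1+D_2+\eps|\delta x|),\\
\|\delta Y\|_*+\|\delta\alpha\|&\le C(D_2+\ell'D_1+\ell'|\delta x|).
\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
Consider the pairs $(Z,\alpha)$ with $Z$ continuous, $\|Z\|_*<\infty$ and $\|\alpha\|_{\rm BMO}\le C_1\ell'$. By Fatou's lemma they form a complete space for the distance $\|\delta\alpha\|+\sqrt\eps\|\delta Z\|_*$. Given such a pair, compute $S,P,Q$ from it and define $X^+$ by the first line of \eqref{bishop}. Then put
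$$
Y_t^+=\E\Big(f(X_1^+)-\int_t^1Q\,ds\,\Big|\,\mathcal F_t\Big).
$$
The martingale representation theorem gives $\alpha^+$ such that $dY^+=2\Re(\alpha^+dB)+Q\,dt$. From this definition and It\^o's formula for $|Y^+|^2$,
$$
\|Y^+\|_\infty+\|\alpha^+\|_{\rm BMO}\le C(\ell+\|\gamma\|^2_{\rm BMO})\le C(\ell'+C_1^2\ell'^2).
$$
This is at most $C_1\ell'$ if $C_1=2C$ and $\eps$ is small.

For two pairs in the space we have $\|\Lambda\|_{\rm BMO}\le C\eps$, so \eqref{bmo} gives
\begin{equation}\label{eta}
\|\eta\|\le\|\delta\alpha\|+C\eps\|\delta Z\|_*.
\end{equation}
By \eqref{bmo}, \eqref{lip}, the It\^o isometry and Doob's inequality,
\begin{equation}\label{step}
\begin{aligned}
\|\delta X^+-\delta x\|_*&\le C(D_1+\|\eta\|),\\
\|\delta Y^+\|_*+\|\delta\alpha^+\|&\le C(D_2+\ell\|\delta X^+\|_*+\eps\|\eta\|),
\end{aligned}
\end{equation}
where $X_1^+$ is used in $D_2$. For equal data, the map is therefore a contraction with constant $C\sqrt\eps$. This gives existence and uniqueness, and the bound on $X-x$ follows from \eqref{bmo}. For fixed points with different data, we insert \eqref{eta} into \eqref{step}, absorb the small terms and use $\ell+\eps^2\le C\ell'$. The result is \eqref{diff}.

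Finally, let $T$ be the first time at which $X\notin U$. On the event $\{T\le1\}$ we have $\chi(X_T)=0$ and $f(X_T)=0$. So the constant process $Z=(X_T,0)$, $\alpha=0$ solves the equations on $[T,1]$. The same estimates, applied on this event and this time interval, show that it agrees with our solution.
\end{proof}

We write $\Phi(x)=Y_0$. This is a deterministic function, it vanishes outside $U$, and
\begin{equation}\label{Phi}
\Phi(x)=\E f(X_1)-\E\int_0^1Q\,dt .
\end{equation}
For $x\in\bar U$, the process $Z$ stays in the coordinate chart, where \eqref{bishop} is It\^o's formula for $dZ=\sigma\,dB$. So $Z$ is a balanced martingale. By \eqref{stable}, if the graphs of the values of $f$ over $\bar U$ lie in $\cZ$, so does the graph of $\Phi$.

Let $\cG(\ell)$ be the set of maps $F(1,\cdot)$, where $F:[0,1]\times\R^d\to\R^p$ vanishes for $s=0$ and for $x\notin U$, and satisfies
\begin{gather*}
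|F(s,x)-F(\tilde s,\tilde x)|\le\ell(|s-\tilde s|+|x-\tilde x|),\\
(x,F(s,x))\in\cZ\quad\text{for $x\in\bar U$ and all $s$}.
\end{gather*}
Suppose that $f$ takes its values in $\cG(\ell)$. Applying \eqref{diff} to the data $F(s,\cdot)$ and $s\tau$, we find that $\Phi\in\cG(C\ell')$. If $\tau=0$, then \eqref{Phi} also gives
\begin{equation}\label{mean}
\|\Phi-\E f\|_\infty\le C\ell^2 .
\end{equation}
Unless stated otherwise we take $\tau=0$ and $\kappa=0$.

Let $\cC$ be the set of maps $v$ for which there are a constant $C_v$ and maps $f_t\in\cG(C_vt)$, defined for all small $t>0$, with $f_t/t\to v$ uniformly. Put
$$
\Sigma=\{(x,\xi)\in U\times\R^p:\ \xi\cdot v(x)=0\text{ for all }v\in\cC\}.
$$
This set is closed in $U\times\R^p$, and its fibers $\Sigma_x$ are linear spaces.

\begin{Lem}\label{cone}
{\rm(i)} If $\Sigma_0=\{0\}$, then $\cZ$ contains a wedge.

{\rm(ii)} $\cC$ is a convex cone. If $v\in\cC$ and $h:\R^d\to[0,1]$ is Lipschitz, then $hv$ is a uniform limit of elements of $\cC$.

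{\rm(iii)} Let $(x_o,\xi)\in\Sigma$ with $|\xi|\le1$, and let $f,\tilde f\in\cG(\ell)$ with $\ell$ small. For every $R>0$,
$$
\inf_{|x-x_o|\le R}\xi\cdot(f-\tilde f)(x)\le C\Big(\ell+\frac{\ell^2}{R^2}\Big)\|f-\tilde f\|_\infty .
$$
\end{Lem}

\begin{proof}
(i) Choose $v_1,\dots,v_p\in\cC$ which are independent at $0$, with approximating maps $f_{j,t}$. Given $\theta_j\ge0$ with $\sum\theta_j\le1$, let $E_j$ be the events that a fixed uniform random variable lies in consecutive intervals of lengths $\theta_j$. Let $\Phi_{t,\theta}$ correspond to $\sum1_{E_j}f_{j,t}$. It is continuous in $\theta$ by \eqref{diff}. By \eqref{mean},
$$
\Phi_{t,\theta}(x)/t\to\sum\theta_jv_j(0)\quad\text{as $(t,x)\to0$, uniformly in $\theta$.}
$$
Take a closed ball in the interior of the simplex spanned by $0$ and the $v_j(0)$. By Brouwer's theorem, it lies in the image of $\theta\mapsto\Phi_{t,\theta}(x)/t$ for all small $t$ and $x$. Thus $\cZ$ contains a wedge.

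For the other two parts we associate an element of $\cC$ with each $f\in\cG(\ell)$. For $\frac12\le\theta\le1$ fix an event $E$ of probability $\theta$, and let $\cT_\theta f$ be the map $\Phi$ which corresponds to $1_Ef$. If $F$ is a homotopy for $f$, then \eqref{Phi}, \eqref{lip} and \eqref{diff} give
\begin{align*}
|\delta Y_0|&\le\theta\ell(|\delta s|+|\delta x|)+\ell\|\delta X-\delta x\|_*+C\ell\|\eta\|\\
&\le(\theta\ell+C\ell^2)(|\delta s|+|\delta x|).
\end{align*}
So $\cT_\theta f\in\cG(\theta\ell+C\ell^2)$. For small $\ell$, the iterates $f^{(k)}=\cT_{1/2}^kf$ therefore belong to $\cG(\ell_k)$ with $\ell_k=2^{1-k}\ell$. By \eqref{mean}, $2^kf^{(k)}$ converges uniformly to a map $f^\infty$, with error $O(2^{-k}\ell^2)$. For $t=\theta2^{-k}$ we have $\cT_\theta f^{(k)}\in\cG(Ct)$ and $\cT_\theta f^{(k)}=tf^\infty+O(t^2)$. Hence
\begin{equation}\label{inf}
f^\infty\in\cC,\qquad\|f^\infty-f\|_\infty\le C\ell^2 .
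\end{equation}

(ii) Clearly $\cC$ is a cone. It is convex by \eqref{mean}, applied to a random choice between two approximating maps. Let $F_t$ be homotopies for the maps $f_t$ which approximate $v$. For an integer $J$, put
$$
s_j=\min\big(1,\max(Jh-j,0)\big),\quad f_{j,t}(x)=F_t(s_j(x),x),\quad0\le j<J.
$$
These maps belong to $\cG(C't)$, with $C'$ independent of $t$. At each point, at most one $s_j$ differs from $0$ and $1$. So the average of the $f_{j,t}$ is within $2C_vt/J$ of $hf_t$. Let $\Phi_t$ correspond to a uniform random choice among them. By \eqref{mean} and \eqref{inf}, $\Phi_t^\infty/t\in\cC$ is within $2C_v/J+o(1)$ of $hv$ as $t\to0$. Now let $J\to\infty$.

(iii) Put $u_k=2^k(f^{(k)}-\tilde f^{(k)})$. By \eqref{Phi}, \eqref{lip} and \eqref{diff},
$$
u_{k+1}(x)=\E\big(u_k(X_1)\,\big|\,E\big)+O(\ell_k\|u_k\|_\infty),\qquad\|X_1-x\|_2\le C\ell_k,
$$
where $X$ belongs to the solution for $1_Ef^{(k)}$. In particular $\|u_k\|_\infty\le2D$, where $D=\|u_0\|_\infty$. Let $I$ be the infimum in the statement and $\lambda_k=\sum_{j<k}\ell_j\le4\ell$. Then, for all $x$,
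$$
\xi\cdot u_k(x)\ge I-CD\lambda_k-2DR^{-2}(|x-x_o|+C\lambda_k)^2 .
$$
This is clear for $k=0$, and follows by induction from Minkowski's inequality. At $x=x_o$ the left side tends to $\xi\cdot(f^\infty-\tilde f^\infty)(x_o)=0$, which proves (iii).
\end{proof}

For $b\in\C^q$ let $V_b=eb+\overline{eb}$, a smooth real vector field on $M'$. These fields span $T^\C M'$. Define real $p\times p$ matrices $T_b(x)$ and vector fields $\hat V_b$ on $U\times\R^p$ by
$$
T_bw=2\Re\di\dib y(\nu w,\overline{eb}),\qquad\hat V_b(x,\xi)=\big(V_b(x),-\xi T_b(x)\big),
$$
where $w\in\R^p$ and $\xi$ is a row vector.

\begin{Lem}\label{three}
{\rm(i)} $\xi\cdot H(x)=0$ for $(x,\xi)\in\Sigma$.

{\rm(ii)} $\Sigma$ is invariant under the flow of each $\hat V_b$.

{\rm(iii)} If $\xi\in\Sigma_{x_o}$ and $\Sigma_{x_o}\ne\R^p$, then $\xi\cdot\di\dib y$ vanishes on $T^{1,0}_{x_o}M'$.
\end{Lem}

\begin{proof}
(i) Take $f=0$ and $\tau>0$. Then $\Phi\in\cG(C\tau^2)$, and \eqref{expand} and \eqref{Phi} give $\Phi=-\tau^2\chi^2H+O(\tau^3)$. So $-\chi^2H\in\cC$.

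(ii) We use the invariance theorem of Nagumo and Bony \cite{N42,B69}: a relatively closed set $F$ is forward invariant under a locally Lipschitz field $V$ if $\liminf_{s\downarrow0}\dist(\zeta+sV(\zeta),F)/s=0$ for all $\zeta\in F$. Since $\hat V_{-b}=-\hat V_b$, it suffices to check this condition.

We first compute how $\Phi$ depends on the terminal condition. Let $f,\tilde f\in\cG(\tau^2)$ with $\|f-\tilde f\|_\infty\le t$, and let $E$ be an event. Compare the solutions for $1_Ef$ and $1_E\tilde f$, with the same $x$ and $\tau>0$. Then $\|\alpha\|+\|\tilde\alpha\|\le C\tau^2$, and \eqref{diff} gives $\|\delta Z\|_*+\|\eta\|\le Ct$. Write $B'=(B^1_1,\dots,B^q_1)$ and $\Psi=1_E(f-\tilde f)(X_1)$. By \eqref{expand} and $\|Z-(x,0)\|_*\le C\tau$,
\begin{equation}\label{X1}
\|X_1-x-\tau\chi(x)V_{B'}(x)\|_2\le C\tau^2 .
\end{equation}
For the same reasons,
$$
\E\int_0^1\delta Q\,ds=2\tau\chi(x)\Re\sum_{j=1}^q\di\dib y\Big(\nu\,\E\int_0^1\delta\alpha_j\,ds,\ \bar e_j\Big)+O(\tau^2t),
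$$
with the coefficients frozen at $(x,0)$. Next,
$$
\int_0^12\Re(\delta\alpha\,dB)=\delta Y_1-\delta Y_0-\int_0^1\delta Q\,ds,
$$
where $\|\delta Y_1-\Psi\|_2\le C\tau^2t$ and $\|\int_0^1\delta Q\,ds\|_2\le C\tau t$. Multiplying by $\bar B^j_1$ and taking expectations gives $\E\int_0^1\delta\alpha_j\,ds=\E(\bar B_1^j\Psi)+O(\tau t)$. By \eqref{Phi} we conclude that
\begin{equation}\label{var}
\delta\Phi(x)=\E\big[(I-\tau\chi(x)T_{B'}(x))\Psi\big]+O(\tau^2t).
\end{equation}
The constants do not depend on $x,f,\tilde f,E,t,\tau$.

Suppose now that the tangency condition fails at $(x_o,\xi)\in\Sigma$. By scaling we may take $|\xi|\le1$. Put
$$
(x_\tau,\xi_\tau)=(x_o,\xi)+\tau\chi(x_o)\hat V_b(x_o,\xi).
$$
There is $\rho>0$ such that, for all small $\tau$,
$$
\dist(\xi_\tau,\Sigma_x)>2\rho\tau\quad\text{whenever }|x-x_\tau|\le\rho\tau.
$$
For each such $x$ there is $v\in\cC-\cC$ with $|v(x)|<1$ and $\xi_\tau\cdot v(x)>2\rho\tau$. By a partition of unity and Lemma~\ref{cone}(ii), a single $v\in\cC-\cC$ satisfies $\|v\|_\infty<1$ and $\xi_\tau\cdot v>2\rho\tau$ on the whole closed ball. So for some small $t>0$, depending on $\tau$, there are $f,\tilde f\in\cG(\tau^2)$ with
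$$
\|f-\tilde f\|_\infty\le t,\qquad\xi_\tau\cdot(f-\tilde f)(x)\ge2\rho\tau t\quad\text{for }|x-x_\tau|\le\rho\tau.
$$
Let $E=\{|B'-b|<\rho'\}$, where $\rho'>0$ is small compared with $\rho$ and independent of $\tau$. Let $|x-x_o|\le\rho'\tau$. On $E$, the covector $\xi(I-\tau\chi(x)T_{B'}(x))$ is within $\rho\tau$ of $\xi_\tau$. By \eqref{X1} and Chebyshev's inequality, $|X_1-x_\tau|\le\rho\tau$ on $E$ outside an event of probability $O(\tau^2)$. Thus \eqref{var} gives
$$
\xi\cdot\delta\Phi(x)\ge\big(\mathbb P(E)\rho\tau-C\tau^2\big)t\quad\text{for }|x-x_o|\le\rho'\tau .
$$
But $\Phi,\tilde\Phi\in\cG(C\tau^2)$ and $\|\delta\Phi\|_\infty\le Ct$. Lemma~\ref{cone}(iii), with $R=\rho'\tau$, bounds the infimum of the left side by $C\tau^2t$. This is a contradiction for small $\tau$.

(iii) Choose $v\in\cC$ with $v(x_o)\ne0$, and let $f_t$ approximate it. Let $E=\{\Re B_1^0>0\}$ and write $1_E=\frac12+\int_0^12\Re(h\,dB^0)$, so that $\|h\|>0$. Take $\tau=t^{2/3}$, whence $\tau^2=o(t)$ and $t=o(\tau)$. We compare the solutions for $1_Ef_t$ with $\kappa=0$ and $\tilde\kappa=bb^*$. Put $\iota=\big\||\alpha|^2/|\gamma|\big\|\le Ct$. Then $D_1\le C(\iota+t^2)$ and $D_2\le Ct^2$. By \eqref{diff}, for all $x$,
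\begin{equation}\label{small}
\|\delta X\|_*\le C(\iota+t^2),\qquad\|\delta Y\|_*+\|\delta\alpha\|\le Ct^2 .
\end{equation}

Now let $t\to0$ and $x\to x_o$. In $L^2$ we have $Y_1=t1_Ev(x_o)+o(t)$ and $\int_0^1Q\,ds=O(\tau^2)=o(t)$. By the It\^o isometry,
$$
\|\alpha/t-(v(x_o)h,0)\|\to0.
$$
Since $c/\tau\to\chi(x_o)>0$ in measure, $|\alpha|/|\gamma|\to0$ in measure. The functions $|\alpha/t|^2$ are uniformly integrable, and so $\iota=o(t)$. By \eqref{lip}, \eqref{eta} and \eqref{small},
$$
\E\int_0^1|\delta Q-\Delta Q|\,ds\le C\tau\|\eta\|=o(t^2),\qquad\E|\delta Y_1|\le Ct\|\delta X\|_*=o(t^2).
$$
The error term in \eqref{kappa} contributes at most $C\|\alpha\|\iota=o(t^2)$. Hence \eqref{Phi} gives
$$
\delta\Phi(x)=-t^2\|h\|^2\,\big(v^*Gv\big)(x_o)\,\di\dib y(eb,\overline{eb})(x_o)+o(t^2).
$$
Here $\Phi,\tilde\Phi\in\cG(Ct)$, and $\|\delta\Phi\|_\infty\le Ct^2$ by \eqref{small}. Apply Lemma~\ref{cone}(iii) to $\pm\xi$, normalized, with $R=\tau$. Its right side is $o(t^2)$. Therefore $\xi\cdot\di\dib y(eb,\overline{eb})=0$ at $x_o$ for every unit vector $b$, and (iii) follows by polarization.
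\end{proof}

We can now finish the proof. Let $\mathcal O$ be the orbit of $0$ in $U$ under the flows of the $V_b$. By Sussmann's theorem \cite{S73}, $\mathcal O$ is an immersed submanifold, and its tangent spaces are spanned by the images of the $V_b$ under compositions of these flows. Since $M'$ is minimal at $0$, the orbit $\mathcal O$ is open.

The flow of $\hat V_b$ is linear in $\xi$, so $\dim\Sigma_x$ is constant on $\mathcal O$ by Lemma~\ref{three}(ii). By hypothesis $H\ne0$ at some point of $\mathcal O$. Lemma~\ref{three}(i) then shows that $\Sigma_x\ne\R^p$ at this point, and hence on all of $\mathcal O$. Thus Lemma~\ref{three}(iii) applies throughout $\mathcal O$.

Let $(x(t),\xi(t))$ be an integral curve of $\hat V_b$ in $\Sigma$ over $\mathcal O$, and let $w(t)\in T_{x(t)}M'$ be transported by the flow of $V_b$. Then $\di y(w)=ia$ with $a\in\R^p$. The $(1,0)$ part of $w$ is $i\nu a+L$ with $L\in T^{1,0}M'$. Since $\di y(V_b)=0$, Cartan's formula gives
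$$
\dot a=-i\,d\di y(V_b,w)=2\Im\di\dib y(i\nu a+L,\overline{eb})=T_ba+2\Im\di\dib y(L,\overline{eb}).
$$
The last term is annihilated by $\xi$, and $\dot\xi=-\xi T_b$. So $\xi\cdot a$ is constant. It follows that the spaces
$$
\{w\in T_xM':\ \xi\cdot\di y(w)=0\text{ for all }\xi\in\Sigma_x\},\qquad x\in\mathcal O,
$$
are carried into one another by the flows. They contain the $V_b$, and so they contain $T_x\mathcal O=T_xM'$. As $\di y$ maps $T_0M'$ onto $i\R^p$, we obtain $\Sigma_0=\{0\}$. By Lemma~\ref{cone}(i), $\cZ$ contains a wedge.\qed

\end{document}
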